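\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Kh}{\widehat{K}^1_0}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[A pathwise proof of FTAP]{A pathwise inequality for the Emery topology and a short proof of the fundamental theorem of asset pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two $1$-admissible wealth processes can be mixed into a third one which never falls below their minimum, and which earns a fixed bonus whenever a given stochastic integral of their difference becomes large. The strategy comes from Burkholder's weak-type inequality and is verified by integration by parts. Both parts of the convergence theorem of C.~Cuchiero and J.~Teichmann~\cite{CT} follow in a few lines, the second one without the hypothesis of uniform convergence. This gives a proof of the fundamental theorem of asset pricing of F.~Delbaen and W.~Schachermayer~\cite{DS94}, in the general setting of Y.~Kabanov~\cite{Kab}, which uses neither deflators nor any decomposition of semimartingales.
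\end{abstract}

\maketitle

\section{Introduction}

The \emph{Fundamental Theorem of Asset Pricing} (FTAP) is the reason why prices in an arbitrage-free market can be computed as expectations. It says that a set of admissible wealth processes satisfies \emph{No Free Lunch with Vanishing Risk} (NFLVR) exactly when it admits an equivalent separating measure. In continuous time one step of the proof is long and technical, namely the passage from convergence of terminal values to convergence of wealth processes in the Emery topology. The aim of this article is to make that step short.

Early versions of FTAP are due to M.~Harrison, D.~Kreps and S.~Pliska~\cite{HK,HP,Kre}; see~\cite{DS06} for the history. The theorem of D.~Kreps and J.~A.~Yan~\cite{Kre,Yan} provides a separating measure under a condition involving a weak-$*$-closure. F.~Delbaen and W.~Schachermayer~\cite{DS94} proved that (NFLVR) suffices, and Y.~Kabanov~\cite{Kab} isolated the axioms on which their argument rests. That argument changes the measure and then controls martingale and finite variation parts separately through a chain of lemmas. For a nonnegative price process, C.~Kardaras~\cite{Kar10} gave another route through local martingale deflators and optional decomposition. In~\cite{Kar13} he showed that num\'eraire portfolios lie in the Emery closure of an abstract set of wealth processes.

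The closest work, and the simplest proof in Kabanov's setting that we know of, is that of C.~Cuchiero and J.~Teichmann~\cite{CT}, adapted to large markets in~\cite{CKT}. Their main theorem has two parts. First, \emph{No Unbounded Profit with Bounded Risk} (NUPBR) implies C.~Stricker's \emph{predictable uniform tightness} (P-UT)~\cite{Str}. They derive this from the existence of a supermartingale deflator or, alternatively, by adapting the lemmas of~\cite{DS94}. Second, wealth processes which converge uniformly in probability to a limit with maximal terminal value converge in the Emery topology. Here they decompose each process into three parts, treat two of them by results of J.~M\'emin and L.~S\l{}omi\'nski~\cite{MS}, and the third by a maximality argument from~\cite{DS94}.

We obtain both parts from a single inequality. It is pointed out in~\cite{CT} that for martingales converging in $L^1$, Emery convergence is immediate from Burkholder's weak-type inequality. Our observation is that no martingale is needed if one uses the hedging strategy behind that inequality. Given a semimartingale $D$ starting at $0$, a predictable $K$ with $|K|\le 1$ and $a>0$, there is an explicit predictable $G$ with $|G|\le 1$ such that
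\[
|D|+G\bullet D\ \ge\ \frac a2\,1_{\{|K\bullet D|^*>a\}},
\]
where ${}^*$ denotes the running supremum. Let $D=X-Y$ be the difference of two wealth processes. Then $(1\pm G)/2$ are long-only portfolio weights, and $|D|/2$ is exactly the gap between the average and the minimum of $X$ and $Y$. Hence
\[
\frac{1+G}{2}\bullet X+\frac{1-G}{2}\bullet Y\ \ge\ X\wedge Y+\frac a4\,1_{\{|K\bullet (X-Y)|^*>a\}}.
\]
In particular the mixed portfolio is admissible. For $Y=0$, (NUPBR) makes a large bonus unlikely, and this is (P-UT). If $X_1$ and $Y_1$ are both close to a maximal element, even a small bonus is unlikely, and this is the Cauchy property in the Emery topology.

The strategy $G$ is read off from a special function of D.~Burkholder~\cite{Bur91}; see Remark~\ref{rem:burkholder}. The view of martingale inequalities as pathwise hedges is taken from~\cite{ABPST,BN,BS}. The idea of contradicting maximality by switching between two portfolios belongs to~\cite{DS94}. What is new, to our knowledge, is the use of Burkholder's hedge as the switching rule (Proposition~\ref{prop:key}). Besides elementary stochastic calculus, our proof of the theorem of~\cite{CT} uses only the completeness of the Emery topology and the usual lemma on forward convex combinations. Both are also used in~\cite{DS94,Kab,CT}.

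Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:reduction} states the convergence theorem and deduces FTAP from it. Sections~\ref{sec:put} and~\ref{sec:emery} prove its two parts. The appendix states the classical tools that we cite.

\section{Setting}\label{sec:setting}

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,1]},P)$ satisfy the usual conditions, and let $\mathbb S$ be the space of real semimartingales starting at $0$. We write $K\bullet X$ for the stochastic integral, $X^\sigma$ for the process stopped at $\sigma$, and $|X|^*_t=\sup_{s\le t}|X_s|$. We put $\inf\emptyset=\infty$. The Emery topology on $\mathbb S$ is given by the metric
\[
d_E(X,Y)=\sup_K E\big[|K\bullet(X-Y)|^*_1\wedge 1\big],
\]
where $K$ runs through the simple predictable processes with $|K|\le1$. The space $(\mathbb S,d_E)$ is complete~\cite{Eme,Mem}. The choice $K=1$ shows that Emery convergence implies uniform convergence in probability.

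The following axioms are those of~\cite{Kab,CT}. They are in force throughout.

\begin{definition}\label{def:setting}
The set $\X_1\subset\mathbb S$ of $1$-admissible wealth processes is nonempty, convex and closed in the Emery topology, and $X\ge-1$ for all $X\in\X_1$. It has the \emph{concatenation property}: if $X,Y\in\X_1$, if $H,H'\ge0$ are bounded and predictable with $HH'=0$, and if $Z=H\bullet X+H'\bullet Y\ge-1$, then $Z\in\X_1$.

We put $\X=\bigcup_{\lambda>0}\lambda\X_1$, $K_0=\{X_1: X\in\X\}$ and $K_0^1=\{X_1:X\in\X_1\}$. The closure of $K_0^1$ in $L^0$ is denoted by $\Kh$.
\end{definition}

\begin{remark}
The stochastic integrals with respect to an $\mathbb R^d$-valued semimartingale which stay above $-1$ form such a set. Closedness is J.~M\'emin's theorem~\cite{Mem}.
\end{remark}

Since $\X_1$ is convex, $\X$ is a convex cone. Concatenation with $H'=0$ shows that, for $X\in\X$, $\lambda>0$ and bounded predictable $H\ge0$,
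\begin{equation}\label{eq:one}
H\bullet X\ge-\lambda\quad\Longrightarrow\quad H\bullet X\in\lambda\X_1 .
\end{equation}
In particular $0\in\X_1$ and $\X_1=\{X\in\X: X\ge-1\}$.

Consider the convex cone $C=(K_0-L^0_{\ge0})\cap L^\infty$, with norm closure $\overline C$ and weak-$*$-closure $\overline C^*$ in $L^\infty$. We use the following conditions.
\begin{description}
\item[(NA)] $K_0\cap L^0_{\ge0}=\{0\}$.
\item[(NUPBR)] $K_0^1$ is bounded in $L^0$.
\item[(NFLVR)] $\overline C\cap L^\infty_{\ge0}=\{0\}$.
\item[(NFL)] $\overline C^*\cap L^\infty_{\ge0}=\{0\}$.
\item[(ESM)] Some probability $Q\sim P$ satisfies $E_Q[X_1]\le0$ for all $X\in\X$.
\end{description}
A sequence $(X^n)$ in $\mathbb S$ has the (P-UT) property if the random variables $(K\bullet X^n)_1$, with $n$ arbitrary and $K$ simple predictable, $|K|\le1$, form a bounded set in $L^0$.

\begin{theorem}[FTAP~\cite{DS94,Kab}]\label{th:ftap}
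If (NFLVR) holds, then $C$ is weak-$*$-closed. The conditions (NFLVR), (NFL) and (ESM) are equivalent.
\end{theorem}

\begin{proof}
See the end of Section~\ref{sec:reduction}.
\end{proof}

\section{The classical reduction of FTAP}\label{sec:reduction}

The reduction of Theorem~\ref{th:ftap} to a statement on Emery convergence is due to~\cite{DS94,Kab}. We include it so that the whole proof can be read here.

\begin{definition}
An element $h\in\Kh$ is \emph{maximal} if $g\in\Kh$ and $g\ge h$ imply $g=h$.
\end{definition}

\begin{lemma}\label{lem:classical}
\leavevmode
\begin{enumerate}
\item (NFLVR) implies (NA) and (NUPBR).
\item Under (NA), every $X\in\X$ with $X_1\ge-1$ belongs to $\X_1$.
\item Under (NUPBR), every element of $\Kh$ is dominated by a maximal one.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $X\in\X$ and $X_1\ge0$, then $X_1\wedge1\in C\cap L^\infty_{\ge0}$, so $X_1=0$. Suppose that (NUPBR) fails. Then there are $\varepsilon>0$ and $X^n\in\X_1$ with $P[X^n_1\ge n]\ge\varepsilon$. By Lemma~\ref{lem:komlos}, forward convex combinations $g_n\in C$ of the claims $(X^n_1/n)\wedge1$ converge a.s.\ to some $g$. Since $-1/n\le g_n\le1$ and $E[g_n]\ge\varepsilon-1/n$, we have $g\ge0$ and $E[g]\ge\varepsilon$. By Egorov's theorem the convergence is uniform on a set $A$ with $E[g1_A]>0$. The claims $g_n1_A-n^{-1}1_{A^c}\le g_n$ lie in $C$ and converge uniformly to $g1_A$, which contradicts (NFLVR).

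(ii) Fix $t<1$ and let $A=\{X_t<-1\}$. The process $(1_A1_{]t,1]})\bullet X$ is bounded from below by a constant, so it lies in $\X$ by~\eqref{eq:one}. Its terminal value $1_A(X_1-X_t)$ is nonnegative, and strictly positive on $A$. Hence $P[A]=0$, and $X\ge-1$ by right continuity.

(iii) Given $f\in\Kh$, minimize $E[e^{-g}]$ over the closed, bounded, convex set $\{g\in\Kh:g\ge f\}$. Forward convex combinations of a minimizing sequence are again minimizing. So Lemma~\ref{lem:komlos} and dominated convergence yield a minimizer. It is maximal because $e^{-x}$ is strictly decreasing.
\end{proof}

All the difficulty of FTAP lies in showing that maximal elements belong to $K_0^1$. This is provided by the next theorem, which contains the main result of~\cite[Theorem 3.3]{CT}. Part (ii) is assumed there for uniformly convergent sequences only, so that the theorem has to be preceded by~\cite[Lemma 4.5]{DS94}. That lemma is not needed here.

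\begin{theorem}\label{th:main}
Assume (NUPBR).
\begin{enumerate}
\item With $K$ running through all predictable processes with $|K|\le1$,
\[
\lim_{a\to\infty}\ \sup_{X\in\X_1}\ \sup_K\ P\big[|K\bullet X|^*_1>a\big]=0 .
\]
In particular, every sequence in $\X_1$ has the (P-UT) property.
\item Let $X^n\in\X_1$ be such that $X^n_1$ converges in probability to a maximal element $h\in\Kh$. Then $(X^n)$ converges in the Emery topology to some $X\in\X_1$ with $X_1=h$. In particular, if a sequence in $\X_1$ converges uniformly in probability to a process with maximal terminal value, then it converges to that process in the Emery topology.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is proved in Section~\ref{sec:put} and part (ii) in Section~\ref{sec:emery}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ftap}]
Assume (NFLVR), so that (NA) and (NUPBR) hold. Let $B$ be the closed unit ball of $L^\infty$, and let $f_n\in C\cap B$ converge a.s.\ to $f$. Choose $Y^n\in\X$ with $Y^n_1\ge f_n$. By Lemma~\ref{lem:classical}(ii), $Y^n\in\X_1$. By Lemma~\ref{lem:komlos}, forward convex combinations of $(Y^n_1)$ converge a.s.\ to some $g\in\Kh$, and $g\ge f$. Lemma~\ref{lem:classical}(iii) gives a maximal $h\ge g$, and $h\in K_0^1$ by Theorem~\ref{th:main}(ii). Thus $f\in C\cap B$.

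It follows that the convex set $C\cap B$ is closed in $L^2$, hence weakly closed in $L^2$. As $L^2\subset L^1$, it is weak-$*$-closed in $L^\infty$. By Theorem~\ref{th:ks} the cone $C$ is weak-$*$-closed, and (NFL) follows.

Under (NFL), Theorem~\ref{th:ky} applied to $\overline C^*$ gives $Q\sim P$ with $E_Q[f]\le0$ on $C$. For $X\in\X$ we have $X_1\wedge n\in C$, so monotone convergence gives (ESM). Finally, under (ESM) the inequality $E_Q[f]\le0$ extends from $C$ to $\overline C$, which gives (NFLVR).
\end{proof}

\section{(NUPBR) implies (P-UT) -- a pathwise approach}\label{sec:put}

We begin with the hedging form of Burkholder's inequality. It holds for every semimartingale.

\begin{lemma}\label{lem:hedge}
Let $D\in\mathbb S$, let $K$ be predictable with $|K|\le1$, and let $a>0$. Then there is a predictable $G$ with $|G|\le1$ such that, almost surely,
\[
|D_t|+(G\bullet D)_t\ \ge\ \frac a2\,1_{\{|K\bullet D|^*_t>a\}}\qquad\text{for all }t\in[0,1].
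\]
\end{lemma}

\begin{proof}
Replacing $D$ by $D/a$, we may assume $a=1$. Put $N=K\bullet D$ and
\[
\tau=\inf\{t:|D_t|+|N_t|>1\},\qquad G=(KN_--D_-)\,1_{]0,\tau]}-\sgn(D_\tau)\,1_{]\tau,1]} .
\]
Then $\tau>0$ and $G$ is predictable. Moreover $|G|\le1$, because $|D_-|+|N_-|\le1$ on $]0,\tau]$. Let $R=2|D|+2\,G\bullet D$. Since $|N|^*_t>1$ implies $\tau\le t$, it suffices to show that $R_t\ge1_{\{\tau\le t\}}$.

Integration by parts gives
\[
N^2=2(KN_-)\bullet D+K^2\bullet[D,D],\qquad D^2=2D_-\bullet D+[D,D].
\]
Subtracting and using $K^2\le1$, we find
\begin{equation}\label{eq:parts}
2(G\bullet D)_t\ge N_t^2-D_t^2\qquad\text{for }t\le\tau,
\end{equation}
that is,
\begin{equation}\label{eq:R}
R_t\ge 1+N_t^2-(1-|D_t|)^2\qquad\text{for }t\le\tau .
\end{equation}

\emph{Before $\tau$.} Here $|D_t|\le1$, so $R_t\ge0$ by~\eqref{eq:R}.

\emph{At $\tau$, on $\{\tau\le1\}$.} By right continuity, $|N_\tau|\ge1-|D_\tau|$. If $|D_\tau|\le1$, then~\eqref{eq:R} gives $R_\tau\ge1$. If $|D_\tau|>1$, write $x=D_{\tau-}$ and $g=G_\tau$, so that $g+x=K_\tau N_{\tau-}$. Taking left limits in~\eqref{eq:parts}, we get
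\[
2(G\bullet D)_{\tau-}\ \ge\ N_{\tau-}^2-x^2\ \ge\ (g+x)^2-x^2=g^2+2gx .
\]
Adding the jump $2g(D_\tau-x)$ and using $|g|\le1<|D_\tau|$, we obtain
\[
R_\tau\ \ge\ 2|D_\tau|+2gD_\tau+g^2\ \ge\ 2(1-|g|)+g^2=1+(1-|g|)^2\ \ge\ 1 .
\]

\emph{After $\tau$.} Here $R_t-R_\tau=2|D_t|-2\sgn(D_\tau)D_t\ge0$.
\end{proof}

\begin{remark}\label{rem:burkholder}
For a martingale $D$, localization and Fatou's lemma turn Lemma~\ref{lem:hedge} into Burkholder's inequality $aP[|K\bullet D|^*_1>a]\le2E|D_1|$, see~\cite{Bur79}. The proof above is a pathwise reading of the proof of that inequality by means of Burkholder's function
\[
u(x,y)=\begin{cases}y^2-x^2,&|x|+|y|<1,\\ 1-2|x|,&|x|+|y|\ge1,\end{cases}
\]
for which see~\cite{Bur91} and, in continuous time, \cite{Wan}. Up to time $\tau$, the integrand $2G$ is the derivative of the quadratic piece of $u$ at $(D_-,N_-)$ in the direction $(1,K)$.
\end{remark}

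The concatenation property only allows one portfolio to be held at a time. A localization removes this restriction.

\begin{lemma}\label{lem:mix}
Let $X,Y\in\X_1$ and let $H$ be predictable with values in $[0,1]$. If $Z=H\bullet X+(1-H)\bullet Y\ge-1$, then $Z\in\X_1$.
\end{lemma}

\begin{proof}
Put $U=H\bullet X$, $V=(1-H)\bullet Y$ and
\[
\sigma_k=\inf\{t:|X_t|+|Y_t|+|U_t|+|V_t|>k\}\wedge1 .
\]
On $]0,\sigma_k]$ we have $U=U_-+H(X-X_-)\ge-|U_-|-1-|X_-|\ge-(k+1)$, and likewise $V\ge-(k+1)$. By~\eqref{eq:one}, $U^{\sigma_k}$ and $V^{\sigma_k}$ lie in the convex cone $\X$. So does their sum $Z^{\sigma_k}$, and as $Z^{\sigma_k}\ge-1$ it lies in $\X_1$. Since $d_E(Z^{\sigma_k},Z)\le P[\sigma_k<1]\to0$ and $\X_1$ is closed, $Z\in\X_1$.
\end{proof}

The following proposition is the key to both parts of Theorem~\ref{th:main}. It requires no assumption on arbitrage.

\begin{proposition}\label{prop:key}
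Let $X,Y\in\X_1$, let $K$ be predictable with $|K|\le1$, and let $a>0$. Then there is $Z\in\X_1$ with
\[
Z_1\ \ge\ X_1\wedge Y_1+\frac a4\,1_{\{|K\bullet(X-Y)|^*_1>a\}} .
\]
\end{proposition}

\begin{proof}
Take $G$ from Lemma~\ref{lem:hedge} for $D=X-Y$, and set
\[
Z=\frac{1+G}2\bullet X+\frac{1-G}2\bullet Y=\frac{X+Y}{2}+\frac12\,G\bullet D= X\wedge Y+\frac12\big(|D|+G\bullet D\big).
\]
Lemma~\ref{lem:hedge} gives the bound on $Z_1$, and also $Z\ge X\wedge Y\ge-1$ at all times. Hence $Z\in\X_1$ by Lemma~\ref{lem:mix}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Proposition~\ref{prop:key} with $Y=0$ gives, for all $X\in\X_1$ and all predictable $K$ with $|K|\le1$,
\[
P\big[|K\bullet X|^*_1>a\big]\ \le\ \sup_{Z\in\X_1}P\big[Z_1\ge a/4-1\big].
\]
By (NUPBR) the right-hand side tends to $0$ as $a\to\infty$.
\end{proof}

\section{Maximality implies convergence in the Emery topology}\label{sec:emery}

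The second part follows from the same proposition and does not use the first.

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Suppose that $(X^n)$ is not Cauchy for $d_E$. Then there are $\varepsilon>0$, indices $n_k,m_k\to\infty$ and simple predictable $K^k$ with $|K^k|\le1$ such that the events
\[
A_k=\big\{|K^k\bullet(X^{n_k}-X^{m_k})|^*_1>\varepsilon\big\}
\]
satisfy $P[A_k]\ge\varepsilon$. Passing to a subsequence, we may assume that $\xi_k=X^{n_k}_1\wedge X^{m_k}_1$ converges to $h$ almost surely. Proposition~\ref{prop:key} provides $Z^k\in\X_1$ with
\[
Z^k_1\ge\xi_k+\frac\varepsilon4\,1_{A_k}.
\]
By (NUPBR) and Lemma~\ref{lem:komlos}, forward convex combinations of $(Z^k_1)$ converge a.s.\ to some $g\in\Kh$. The same combinations of $(\xi_k)$ converge a.s.\ to $h$. The same combinations $\eta_k$ of $(1_{A_k})$ satisfy $0\le\eta_k\le1$ and $E[\eta_k]\ge\varepsilon$. Therefore
\[
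g\ge h+\frac\varepsilon4\limsup_k\eta_k,\qquad\text{and}\qquad E\big[\limsup_k\eta_k\big]\ge\varepsilon
\]
by Fatou's lemma. This contradicts the maximality of $h$.

So $(X^n)$ is Cauchy. As $\mathbb S$ is complete and $\X_1$ is closed, it converges to some $X\in\X_1$. Emery convergence implies uniform convergence in probability. Hence $X_1=h$, and $X$ coincides with any uniform limit in probability of $(X^n)$.
\end{proof}

\begin{remark}
In the large markets of~\cite{CKT}, $\X_1$ is the Emery closure of a convex set $\mathcal Y_1$, and concatenation is available only within $\mathcal Y_1$. Theorem~\ref{th:main}(ii) remains true there. For $X,Y\in\mathcal Y_1$ the proof of Lemma~\ref{lem:mix} gives $Z^{\sigma_k}\in\mathcal Y_1$, so Proposition~\ref{prop:key} holds for such pairs. The proof above then applies to sequences in $\mathcal Y_1$. For a general sequence, choose $Y^n\in\mathcal Y_1$ with $d_E(X^n,Y^n)\le1/n$.
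\end{remark}

\appendix
\section{Three classical tools}

Only the first of these results enters the proof of Theorem~\ref{th:main}. The other two serve to deduce Theorem~\ref{th:ftap}.

\begin{lemma}[{\cite[Lemma A1.1]{DS94}}]\label{lem:komlos}
Let $f_n\ge-1$ be random variables whose convex hull is bounded in $L^0$. Then there are \emph{forward convex combinations} $g_n\in\conv(f_n,f_{n+1},\dots)$ which converge almost surely to a finite random variable.
\end{lemma}

\begin{theorem}[Krein--\v Smulian, {\cite[V.5.7]{DuS}}]\label{th:ks}
A convex subset of the dual of a Banach space is weak-$*$-closed if its intersection with every closed ball centered at $0$ is weak-$*$-closed.
\end{theorem}

\begin{theorem}[Kreps--Yan, \cite{Kre,Yan}; see {\cite[Section 5.2]{DS06}}]\label{th:ky}
Let $\mathcal C\subset L^\infty$ be a weak-$*$-closed convex cone which contains $-L^\infty_{\ge0}$ and meets $L^\infty_{\ge0}$ only in $0$. Then there is a probability $Q\sim P$ with $E_Q[f]\le0$ for all $f\in\mathcal C$.
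\end{theorem}

\end{document}
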